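\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
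\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}

\title[Relative linear extensions over arbitrary bases]{Relative linear extensions of sextic del Pezzo fibrations over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E25, 14E30, 13H10.}

\begin{document}

\begin{abstract}
Fukuoka showed that a smooth complex threefold with an extremal sextic del Pezzo fibration over a curve is a relative linear section of a $(\P^1)^3$-fibration and of a $(\P^2)^2$-fibration. We construct both extensions, and prove their uniqueness, for every family of arithmetically Gorenstein sextic del Pezzo surfaces without cones. The base may be any scheme, and the fibers may be reducible or non-reduced. When cones occur we describe the obstruction, which vanishes over curves. Over $\C$ we also extend every terminal Mori fiber space, of any dimension, whose general fiber is a sextic del Pezzo surface. The two extensions come from the two families of maximal linear spaces on the spinor tenfold.
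\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The del Pezzo surface of degree $6$ is a linear section of two different Segre varieties, $(\P^1)^3\subset\P^7$ and $(\P^2)^2\subset\P^8$. In a family, the surface degenerates and monodromy permutes the factors, so the Segre varieties have to degenerate as well. We ask which families admit relative versions of the two embeddings, and whether these versions are unique.

\subsection{Known results}
Let $X$ be a smooth complex projective threefold with an extremal contraction onto a curve $C$, and suppose that the general fiber is a sextic del Pezzo surface. Fukuoka \cite[\S1.3]{Fuk} embedded $X$ as a relative linear section in smooth Mori fiber spaces $Y\to C$ and $Z\to C$ with general fibers $(\P^1)^3$ and $(\P^2)^2$. He expressed the normal bundles through a double and a triple covering of $C$, and he classified the singular fibers. His construction starts from a section of $X\to C$ and uses the threefold two-ray game.

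According to \cite[\S8]{Fuk}, Addington, Auel, Bernardara and Faenzi constructed a $(\P^2)^2$-extension for Du Val families with smooth total space which are good in the sense of \cite{AHTV} and satisfy a further smoothness condition on the discriminant. Kuznetsov \cite{Kuz} constructed the two coverings for all Du Val families in characteristic $\ne2,3$.

For a single surface, extensions are deformations of negative weight of the affine cone. In the smooth case the base of the versal deformation is the union of a line and a plane \cite{Alt}. Brown, Reid and Stevens \cite{BRS} work out the two components, called Tom and Jerry, for $\P(1,2,3)$.

\subsection{Main results}

\subsubsection{Sextic families}
\begin{defi}
A \emph{sextic scheme} of dimension $n\ge-1$ over an algebraically closed field is given by a graded Gorenstein algebra $A$, generated in degree $1$, with Hilbert series $(1+4t+t^2)/(1-t)^{n+1}$. We denote it by $X=\Proj A\subset\P^{n+4}$.

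Write $A\simeq A'[t_1,\dots,t_v]$ as a graded algebra with $v$ as large as possible, and set $e(X)=n-v$. We call $X$ a \emph{cone} if $v>0$. We call $X$ \emph{maximal} if it is not a cone and every sextic scheme having $X$ as a hyperplane section is a cone.

A \emph{sextic family} $X=\Proj\cA$ over a scheme $S$ is given by a graded $\cO_S$-algebra $\cA$, generated by $\cA_1$, whose graded pieces are vector bundles and whose geometric fibers are as above.
\end{defi}

A sextic surface is thus an anticanonically embedded, arithmetically Cohen--Macaulay surface of degree $6$ in $\P^6$. It need not be reduced, irreducible or a local complete intersection. Over $\C$, every integral Gorenstein del Pezzo surface of degree $6$ is an example \cite{HW,Reid}. If $f\colon X\to S$ is a flat projective family of sextic surfaces, then $\bigoplus_d f_*\omega_{X/S}^{-d}$ is a sextic family by cohomology and base change.

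\begin{defi}
A sextic family $X$ is a \emph{linear pull-back} of a sextic family $X'=\Proj\cA'$ if we are given a graded homomorphism $\cA'\to\cA$ inducing
\[\cA'\otimes_{\Sym\cA'_1}\Sym\cA_1\simeq\cA.\]
If moreover $\cA'_1\to\cA_1$ is surjective, with kernel $N_{X'}$, then $X'$ is a \emph{linear extension} of $X$. In this case $X\subset X'$ is the zero scheme of a section of $\cO_{X'}(1)\otimes N_{X'}^\vee$.
\end{defi}

\subsubsection{Relative linear extensions}
\begin{mainthm}\label{A}
Let $S$ be any scheme. Let $X\to S$ be a sextic family of surfaces, polarized by $\omega_{X/S}^{-1}$, such that no fiber is a cone.
\begin{enumerate}
\item $X$ has a linear extension $Y$ whose fibers are maximal threefolds, and a linear extension $Z$ whose fibers are maximal fourfolds. Each is unique up to a unique isomorphism of extensions and commutes with base change.
\item If $X_s$ is smooth, then so are $Y_s$ and $Z_s$. All smooth fibers of $Y$ and $Z$ are isomorphic to $(\P^1)^3$ and $(\P^2)^2$ respectively.
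\item $\omega_{Y/S}\simeq\cO_Y(-2)\otimes N_Y$ and $\omega_{Z/S}\simeq\cO_Z(-3)\otimes\det N_Z$.
\item If $S$ is integral, then every linear extension of $X$ is a linear pull-back of $Y$ or of $Z$.
\end{enumerate}
\end{mainthm}

Nothing is assumed about the characteristic, the Picard number, the singularities of the total space, or the existence of sections or smooth fibers. In the situation of \cite{Fuk}, uniqueness shows that $Y$ and $Z$ are Fukuoka's varieties, which therefore do not depend on the chosen section.

\subsubsection{Associated coverings}
Fukuoka's description of the normal bundles also extends.

\begin{mainthm}\label{B}
In Theorem~\ref{A}, let $S$ be a $\C$-scheme. Then there are finite flat coverings $B\to S$ and $T\to S$ of degrees $2$ and $3$, compatible with base change, such that
\[N_Y\simeq\cO_B/\cO_S,\qquad N_Z\simeq\cO_T/\cO_S.\]
Over the locus of smooth fibers, $B$ parametrizes the two contractions of $X_s$ to $\P^2$, and $T$ parametrizes the three conic bundle structures.
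\end{mainthm}

\subsubsection{Conical fibers}
For $m\in\{3,4\}$, an \emph{$m$-model} of a sextic family $X$ is a family $X'$ of maximal $m$-folds together with a presentation of $X$ as a linear pull-back of $X'$.

\begin{mainthm}\label{C}
Let $X\to S$ be any sextic family, of any relative dimension. Its $m$-models have no non-trivial automorphisms, and the $m$-models of its base changes are represented by a proper $S$-scheme $M_m$. The geometric fibers of $M_m\to S$ are given by Table~\ref{tab}.
\end{mainthm}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$e(X_s)$ & $-1$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline\hline
$M_3$ & $\OG(2,10)$ & $\Gr(2,5)$ & $\P^2$ & point & point or $\varnothing$ & $\varnothing$\\ \hline
$M_4$ & $\OG(5,10)$ & $\P^4$ & $\P^1$ & point & $\varnothing$ or point & point\\ \hline
\end{tabular}
\medskip
\caption{The fibers of $M_3$ and $M_4$. For $e(X_s)=3$, exactly one of the two is non-empty.}\label{tab}
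\end{table}

Over a curve, the hypothesis on cones is therefore needed only for the generic fiber.

\begin{maincor}\label{D}
Let $X$ be a sextic family of surfaces over an integral Dedekind scheme, whose generic fiber is not a cone. Then $X$ has a unique $m$-model for $m=3,4$. It also has a linear extension $X'$ whose generic fiber is a maximal $m$-fold and which satisfies $e(X'_s)=e(X_s)+m-2$ for all $s$.
\end{maincor}

The last equality says that the vertex of $X'_s$ is no larger than that of $X_s$.

\subsubsection{Mori fiber spaces}
An output of the minimal model program need not be flat or Gorenstein. Part (1) of the next theorem requires neither property.

\begin{mainthm}\label{E}
Let $f\colon X\to S$ be a projective morphism of complex quasi-projective varieties whose general fiber is a smooth sextic del Pezzo surface.
\begin{enumerate}
\item Let $f$ be a Mori fiber space, and let $r\in\{1,2\}$. Then there is a Mori fiber space $V\to S$, with general fiber $(\P^1)^3$ for $r=1$ and $(\P^2)^2$ for $r=2$, in which $X$ is cut out by a section of $\cO_V(H)\otimes N^\vee$. Here $N$ is a vector bundle of rank $r$ on $S$, and $H$ is a Weil divisor with $\cO_V(K_V+(r+1)H)\simeq\det N$.
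\item If in addition $X$ is Gorenstein and $f$ is a sextic family without cones, then one can take for $V$ the extensions $Y$ and $Z$ of Theorem~\ref{A}.
\item Suppose that $X$ is smooth, $-K_X$ is $f$-ample, and $f$ is flat with integral fibers. Then Theorem~\ref{A} applies, and $Y$ and $Z$ are smooth.
\end{enumerate}
\end{mainthm}

The extensions in (1), unlike those in (2) and (3), are not claimed to be unique.

\subsubsection{Limits of the results}
Corollary~\ref{D} fails over surfaces, and the integrality of the fibers cannot be dropped from Theorem~\ref{E}~(3).

\begin{mainthm}\label{F}
\begin{enumerate}
\item There is a sextic family of surfaces over $\bA^2_\C$, with smooth general fiber and a single conical fiber $X_0$, which has neither a $3$-model nor a $4$-model. Every linear extension $X'$ of it satisfies $e(X'_0)=e(X_0)$.
\item There is an extremal contraction of a smooth complex projective variety which is a sextic family of surfaces without cones, and which has no smooth linear extension with general fiber $(\P^2)^2$.
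\end{enumerate}
\end{mainthm}

\subsubsection{The spinor tenfold}
After a Noether normalization has been chosen, a sextic scheme of dimension $n$ amounts to a linear map from $\bA^{n+1}$ to the cone over the spinor tenfold (Theorem~\ref{thm-spinor}). A surface which is not a cone becomes a plane on the tenfold. Each plane lies in exactly one maximal $\P^3$ and exactly one $\P^4$, and these give $Y$ and $Z$.

The spinor tenfold was found among the deformations of Gorenstein schemes of length $6$ by Ranestad and Schreyer \cite[\S5]{RS}, in their computation of the singularities of the variety of polar simplices. Theorem~\ref{thm-spinor} is a graded and functorial form of that observation. We prove it directly, over $\Z$. The entries $\P^2$ and $\P^1$ of Table~\ref{tab} reflect M\'erindol's theorem \cite{Mer} that the negative weight deformations of the cone over an elliptic sextic are parametrized by the cone over $\P^1\times\P^2$. A small resolution of that base is related to the Tom format in \cite{BRS}.

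\subsection{Organization of this paper}
Section~2 treats linear spaces on the spinor tenfold and Noether normalizations. Section~3 contains the structure theorem. Theorems~\ref{A}, \ref{B}, \ref{C} and Corollary~\ref{D} are proved in Section~4, Theorem~\ref{E} in Section~5, and Theorem~\ref{F} in Section~6.

\subsection{Notation and conventions}
(1) Fibers are geometric fibers. We omit the pull-back symbol for bundles coming from the base.

(2) A subbundle is locally a direct summand. When we speak of a cone in a vector bundle $E$, we regard $E$ as the scheme $\Spec\Sym E^\vee$.

(3) $\OG(5,10)$ is one component of the variety of maximal isotropic subspaces.

(4) A Mori fiber space is a projective contraction $X\to S$ of fiber type, with $X$ terminal and $\mathbb Q$-factorial, $S$ normal, $\rho(X/S)=1$ and $-K_X$ relatively ample. For singularities we follow \cite{KM}.

\section{Preliminaries}

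\subsection{Linear spaces on the spinor tenfold}
Take coordinates $(x,M,y)$ on $\bS=\bA^{16}_\Z$, where $x$ is a scalar, $M=(m_{ij})$ is an alternating $5\times5$ matrix, and $y$ is a vector of length $5$. Let $\Pf(M)_i$ be $(-1)^{i-1}$ times the Pfaffian obtained by omitting the index $i$. The affine cone $\Sigma$ over $\OG(5,10)$ is defined in every characteristic by the ten quadrics
\begin{equation}\label{eq-spinor}
xy=\Pf(M),\qquad My=0
\end{equation}
(see \cite{Muk,Ram}).

Let $P\subset\bS$ be a subbundle over some base, contained in $\Sigma$. Let $\Sigma_P\subset\bS/P$ be the closed subscheme of vectors $w$ such that the quadrics vanish identically on the span of $P$ and $w$. A linear map $P\oplus E\to\bS$ extending the inclusion factors through $\Sigma$ if and only if $E\to\bS/P$ factors through $\Sigma_P$. The following facts are classical over $\C$ (cf.\ \cite{LM}).

\begin{lem}\label{lem-lin}
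\begin{enumerate}
\item If $P$ has rank $1$, $2$ or $3$, then \'etale locally on the base $\Sigma_P$ is, respectively, the cone over $\Gr(2,5)$, the cone of $2\times3$ matrices of rank $\le1$, or the union $\{ab=ac=0\}\subset\bA^3$ of a line and a plane.
\item Let $F_j$ be the projective scheme of subbundles of rank $j$ in $\Sigma$. Then $F_j=\varnothing$ for $j>5$. The maximal subspaces form an open and closed subscheme $F_Y\subset F_4$. Set $F_Z=F_5$. Over any base, a subbundle of rank $3$ in $\Sigma$ lies in exactly one member $P_Y$ of $F_Y$ and exactly one member $P_Z$ of $F_Z$.
\item Over an algebraically closed field, the members of $F_Y$ and of $F_Z$ containing a given subspace of dimension $e+1$ in $\Sigma$ form the schemes in the rows $M_3$ and $M_4$ of Table~\ref{tab}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By homogeneity, a subbundle of rank $1$ is locally spanned by $(1,0,0)$. Polarizing \eqref{eq-spinor} at this vector gives $y=0$, and the remaining equations are $\Pf(M)=0$. Repeat this for the cone over $\Gr(2,5)$ at the coordinate point of $m_{12}$. We get $m_{34}=m_{35}=m_{45}=0$ and the $2\times2$ minors of $(m_{ij})_{i\le2<j}$. Repeating it at the coordinate point of $m_{13}$, we get $m_{24}=m_{25}=0$ and $m_{23}m_{14}=m_{23}m_{15}=0$.

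(2) For $P$ of rank $3$, the projectivization of $\Sigma_P$ is the disjoint union of a section and a $\P^1$-bundle. A subspace $P'\supset P$ of rank $4$ is maximal exactly when $P'/P$ belongs to the section. All the assertions follow.

(3) The cases $e\ge2$ follow from (2). The groups $\Spin_{10}$, $\SL_5$ and $\SL_2\times\SL_3$ act transitively on the three successive projective varieties used in (1), and the stabilizer of a point in each group contains the next one. So for $e=-1,0,1$ the schemes in question are single orbits of these groups.

Consider the coordinate subspaces $P_Y$ and $P_Z$, with coordinates $(x,m_{12},m_{13},m_{23})$ and $(x,m_{12},m_{13},m_{14},m_{15})$. The representation is minuscule, so a root vector preserves such a subspace only if its root subgroup does. Hence the stabilizers are smooth parabolic subgroups. They are determined by the weights of $\det P_Y$ and $\det P_Z$. In the usual basis these weights are $-2(\varepsilon_4+\varepsilon_5)$ and $\frac32(\varepsilon_1-\varepsilon_2-\dots-\varepsilon_5)$, which gives the table.
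\end{proof}

\subsection{Frames}
Let $X=\Proj\cA$ be a sextic family of relative dimension $n$. A \emph{frame} is a subbundle $U\subset\cA_1$ of rank $n+1$ which gives a system of parameters on every fiber. Frames exist \'etale locally on $S$, because they form an open subset of a Grassmann bundle meeting every fiber.

The \emph{reduction} $\Lambda=\cA/U\cA=\cO_S\oplus W\oplus\Lambda_2$ is locally generated as a module by six homogeneous elements. Their lifts generate $\cA$ over $\Sym U$, and they form a basis by comparison of ranks in each degree. So $\cA$ is locally free over $\Sym U$, the bundles $W$ and $\Lambda_2$ have ranks $4$ and $1$, and multiplication is a perfect symmetric pairing
\[q\colon W\times W\to\Lambda_2.\]
Conversely, a locally free graded $\Sym U$-algebra with such a reduction is a sextic family.

There is a unique graded $\Sym U$-linear map $\epsilon\colon\cA\to(\Sym U)(-2)\otimes\Lambda_2$ lifting the projection $\Lambda\to\Lambda_2$. The pairing $\langle a,b\rangle=\epsilon(ab)$ is perfect, since it is perfect modulo $U$. Duality for $X\to\Proj\Sym U$ then gives
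\begin{equation}\label{eq-omega}
\omega_{X/S}\simeq\cO_X(1-n)\otimes\det U\otimes\Lambda_2^{-1}.
\end{equation}

\begin{lem}\label{lem-frame}
Let $\cA'\to\cA$ be a linear pull-back, and let $U$ be a frame of $\cA$. Then the preimage $U'\subset\cA'_1$ of $U$ is a frame with the same reduction, and $\cA\simeq\cA'\otimes_{\Sym U'}\Sym U$. Conversely, the base change of a framed family along any map of vector bundles $U'\to U$ is a linear pull-back.
\end{lem}

\begin{proof}
We have $\Lambda=\cA'\otimes_{\Sym\cA'_1}\Sym W$. If $\cA'_1\to W$ were not surjective on some fiber, that fiber of $\Lambda$ would contain a polynomial variable and would not be Artinian. So the map is surjective, $\cA'/U'\cA'=\Lambda$, and $U'$ is a frame. The map $\cA'\otimes_{\Sym U'}\Sym U\to\cA$ of locally free graded modules is an isomorphism modulo $U$, hence an isomorphism. The converse follows from $\Sym\cA'_1\otimes_{\Sym U'}\Sym U=\Sym\cA_1$.
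\end{proof}

\section{The structure theorem}

\begin{thm}\label{thm-spinor}
Let $\Lambda$ be a sextic family of dimension $-1$ over a scheme $S$. There are a vector bundle $\bS_\Lambda$ of rank $16$ and a closed cone $\Sigma_\Lambda\subset\bS_\Lambda$ with the following properties.
\begin{enumerate}
\item \'Etale locally on $S$, the pair $(\bS_\Lambda,\Sigma_\Lambda)$ is isomorphic to $(\bS,\Sigma)$.
\item Let $U$ be a vector bundle. Sextic families with frame $U$ and reduction $\Lambda$, up to isomorphisms inducing the identity on $U$ and $\Lambda$, correspond bijectively to linear maps $\lambda\colon U^\vee\to\bS_\Lambda$ which factor through $\Sigma_\Lambda$. Such isomorphisms are unique.
\item The correspondence commutes with base change in $S$ and with base change along linear maps $U'\to U$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof has four steps.

\smallskip\noindent\textbf{Step 1.} We define $\lambda$. Work locally, with a generator of $\Lambda_2$ and a basis of $W$. Write $q=(q_{ij})$, $q^{-1}=(q^{ij})$ and $R=\Sym U$. Lift the basis of $W$ to $x_1,\dots,x_4\in\cA_1$, and set
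\[\varphi_{ijk}=\epsilon(x_ix_jx_k)\in U.\]
Replacing $x_i$ by $x_i+l_i$, with $l_i\in U$, adds to $\varphi$ the tensor
\[(ql)_{ijk}=q_{ij}l_k+q_{jk}l_i+q_{ik}l_j.\]
The map $W^\vee\to(\Sym^3W)^\vee\otimes\Lambda_2$, $l\mapsto ql$, is injective on every fiber. Indeed, if $ql=0$ and $l\ne0$, then $\Ker l$ is a totally isotropic subspace of dimension $3$, which is impossible. Let $\bS_\Lambda$ be the cokernel, a vector bundle of rank $16$. Let $\lambda\in\bS_\Lambda\otimes U$ be the class of $\varphi$.

This definition is independent of the choices and satisfies (3). An automorphism as in (2) preserves $\epsilon$ and sends $x_i$ to some $x_i+l_i$. Then $ql=0$, so the automorphism is the identity. Consequently the rest of the theorem may be proved locally on $S$.

\smallskip\noindent\textbf{Step 2.} We determine which $\varphi$ occur. Choose $z\in\cA_2$ with $\langle z,1\rangle=1$ and $\langle z,x_i\rangle=0$, and set $\sigma=\langle z,z\rangle\in R_2$. Then $1,x_1,\dots,x_4,z$ is an $R$-basis of $\cA$. Multiplication by $x_i$ is a self-adjoint operator $\xi_i$, so it has the form
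\begin{equation}\label{eq-mult}
\begin{split}
\xi_i(1)&=x_i,\qquad \xi_i(x_j)=q_{ij}z+\sum_{k,m}\varphi_{ijk}q^{km}x_m+h_{ij},\\
\xi_i(z)&=\sum_{j,m}(\sigma q_{ij}+h_{ij})q^{jm}x_m+n_i,
\end{split}
\end{equation}
with $h_{ij}=h_{ji}\in R_2$ and $n_i\in R_3$. The element $z$ is unique up to adding $c\in R_2$, and this changes $(\sigma,h)$ by $c\,(2,-q)$. Put $\Phi_{ij,kl}=\sum_{a,b}\varphi_{ija}q^{ab}\varphi_{klb}$. Then
\[\Theta_{ij,kl}:=\langle\xi_ix_j,\xi_kx_l\rangle=\Phi_{ij,kl}+\sigma q_{ij}q_{kl}+q_{ij}h_{kl}+h_{ij}q_{kl}\]
equals $\epsilon(x_ix_jx_kx_l)$, so it is symmetric in all four indices.

Conversely, let $(\varphi,\sigma,h)$ be given with $\Theta$ symmetric. On the free module with basis $1,x_i,z$, take the pairing whose only non-zero values on basis elements are $\langle1,z\rangle=1$, $\langle x_i,x_j\rangle=q_{ij}$ and $\langle z,z\rangle=\sigma$. Define self-adjoint operators $\xi_i$ by \eqref{eq-mult}. We claim that they commute for exactly one choice of $(n_i)$.

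Set $\gamma_{ij}=[\xi_i,\xi_j]$. The form $\langle\gamma_{ij}a,b\rangle$ is alternating in $a$ and $b$. We have $\gamma_{ij}(1)=0$, and $\langle\gamma_{ij}x_k,x_l\rangle=0$ by the symmetry of $\Theta$. Hence $\gamma_{ij}(x_k)=g_{ijk}\cdot1$ with $g_{ijk}\in R_3$, and the operators commute if and only if $g=0$. The terms of $g_{ijk}=\langle\gamma_{ij}x_k,z\rangle$ which involve $n$ are $n_iq_{jk}-n_jq_{ik}$.

For $a$ in the span of the $x_k$, let $g(a)\in\bigwedge^2W^\vee\otimes R_3$ be the contraction of $g$ with $a$ in the last index. Since $\langle a,\xi_i\xi_j\xi_ka\rangle=\langle a,\xi_k\xi_j\xi_ia\rangle$, we have the Bianchi-type identity
\[\langle\xi_ia,\gamma_{jk}a\rangle+\langle\xi_ja,\gamma_{ki}a\rangle+\langle\xi_ka,\gamma_{ij}a\rangle=0.\]
It says that $q(a,-)\wedge g(a)=0$ for all $a$. Let $e^l$ be the dual basis of $W^\vee$, and write $g^l=g(a)$ when $q(a,-)=e^l$. From $e^l\wedge g^l=0$ we get $g^l=\mu^l\wedge e^l$ for some $\mu^l$. From $e^l\wedge g^m+e^m\wedge g^l=0$ we get $\mu^l_j=\mu^m_j$ for $j\notin\{l,m\}$. Thus $g^l=\mu\wedge e^l$ for a unique $\mu$ independent of $l$, that is, $g_{ijk}=\mu_iq_{jk}-\mu_jq_{ik}$. This proves the claim.

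The element $1$ is a cyclic vector for the commuting operators $\xi_i$. So the module becomes a graded $R$-algebra with reduction $\Lambda$ and tensor $\varphi$.

It remains to eliminate $(\sigma,h)$. Let $\mathcal K$ be the bundle of symmetric bilinear forms on $\Sym^2W$ modulo the totally symmetric tensors. It has rank $55-35=20$. Consider
\[\kappa\colon\{(\sigma,h)\}/\cO_S\cdot(2,-q)\to\mathcal K,\qquad(\sigma,h)\mapsto\Delta=\sigma q\otimes q+q\otimes h+h\otimes q.\]
The source is a vector bundle of rank $10$. We check that $\kappa$ is injective on fibers. Suppose that $\Delta$ is totally symmetric. For fixed $a$, the map $b\mapsto\Delta(a,b,-,-)$ takes values in the span of $q$ and $h$, so its kernel is non-zero. By symmetry this kernel lies in the radical of each form
\[\Delta(a,b,-,-)=q(a,b)\,h+\bigl(h(a,b)+\sigma q(a,b)\bigr)q.\]
Hence all these forms are degenerate. If $q$ and $h$ were independent, these forms would be dense in their span, which contains the non-degenerate form $q$. So $h=-cq$ for some $c$. Then $\Delta=(\sigma-2c)\,q\otimes q$, which forces $\sigma=2c$.

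Therefore $\Cok\kappa$ is a vector bundle of rank $10$. The pair $(\sigma,h)$ exists if and only if $\Phi$ vanishes in $\Cok\kappa\otimes R_2$, and it is then unique up to the choice of $z$.

This condition consists of ten quadratic equations in $\varphi$. Apart from degrees, the argument above works for $\varphi$ with coefficients in any $\cO_S$-algebra: the equations say that $\varphi$ comes from a commutative algebra of the form \eqref{eq-mult}. We may replace $x_i$ by $x_i+l_i$ in such an algebra. So the subscheme defined by the equations is invariant under $\varphi\mapsto\varphi+ql$, and it is the preimage of a cone $\Sigma_\Lambda\subset\bS_\Lambda$. This proves (2).

\smallskip\noindent\textbf{Step 3.} We prove (1) when $q$ is the identity matrix. In this step $\{i,j,k,l\}=\{1,2,3,4\}$. Set
\[a_j=\varphi_{jjj},\qquad b_{ij}=\varphi_{iij},\qquad c_l=\varphi_{ijk},\qquad d_j=a_j-\sum_{i\ne j}b_{ij}.\]
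A change of lifts adds a common term to the three $b_{ij}$ with given $j$, and fixes $c$ and $d$. So we may assume $b_{41}=b_{32}=b_{23}=b_{14}=0$. Coordinates on $\bS_\Lambda$ are then $c$, $d$ and
\[u=(b_{21},b_{12},b_{43},b_{34}),\qquad v=(b_{31},b_{42},b_{13},b_{24}).\]
The symmetry of $\Theta$ amounts to three groups of conditions:
\begin{gather*}
\Phi_{12,34}=\Phi_{13,24}=\Phi_{14,23},\qquad \Phi_{ii,jk}-\Phi_{ij,ik}=-h_{jk},\\
r_{ij}:=\Phi_{ii,jj}-\Phi_{ij,ij}=-(\sigma+h_{ii}+h_{jj}).
\end{gather*}
The first group reads $c\cdot u=c\cdot v=0$.

The third group can be solved for $\sigma$ and the $h_{ii}$, with $h_{44}=0$, exactly when $r_{12}+r_{34}=r_{13}+r_{24}=r_{14}+r_{23}$. These three sums are
\[a\cdot u-u\cdot u-c\cdot c,\qquad a\cdot v-v\cdot v-c\cdot c,\qquad u\cdot v-c\cdot c.\]
As $d=a-u-v$, the condition is $d\cdot u=d\cdot v=0$.

For the second group we compute
\begin{align*}
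\Phi_{ii,jk}-\Phi_{ij,ik}={}&c_ld_i-(b_{ij}-b_{kj})(b_{ik}-b_{jk})\\
&+(c_lb_{li}+c_ib_{il}+b_{jk}b_{kj}-c_jc_k).
\end{align*}
The element $h_{jk}$ exists if and only if this expression is unchanged when $i$ and $l$ are exchanged. The last bracket is always unchanged. What remains gives the six equations
\[u_jv_k-u_kv_j+c_id_l-c_ld_i=0\qquad\text{for $(j,k,i,l)$ an even permutation}.\]
Up to sign, these ten equations are \eqref{eq-spinor} for
\[x=u_1,\qquad y=(-d_1,c_1,v_2,v_3,v_4),\qquad
M=\begin{pmatrix}0&v_1&c_2&c_3&c_4\\&0&d_2&d_3&d_4\\&&0&u_4&-u_3\\&&&0&u_2\\&&&&0\end{pmatrix}.\]

\smallskip\noindent\textbf{Step 4.} We prove (1) in general. An argument is needed because $q$ may be alternating in characteristic $2$. It suffices to treat the universal case, in which $S$ is the regular affine scheme of invertible symmetric $4\times4$ matrices over $\Z$.

Let $S^\circ$ be the open set where all leading principal minors, or all trailing principal minors, are invertible. Its complement has codimension at least $2$. On $S^\circ$ the form $q$ is locally diagonalizable, and it becomes the identity after adjoining square roots. By Step~3, $\Sigma_\Lambda$ is an fppf form of $\Sigma$ over $S^\circ$.

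Let $G\subset\GL_{16,\Z}$ be the stabilizer of $\Sigma$. The automorphism group scheme of $\OG(5,10)$ is the adjoint group of type $D_5$ \cite{Dem}, and $G$ is an extension of it by $\Gm$. So $G$ is smooth and reductive, and therefore $\GL_{16}/G$ is affine \cite[\S9]{Alp}.

Forms of $\Sigma$ in $\bS_\Lambda$ are the sections of the affine $S$-scheme $\mathrm{Isom}(\bS,\bS_\Lambda)/G$. Our section over $S^\circ$ thus extends to $S$ and gives a form $\Sigma'$. It is \'etale locally trivial because $G$ is smooth. The quadrics containing $\Sigma'$ form a subbundle $I\subset\Sym^2\bS_\Lambda^\vee$ of rank $10$.

Choose a splitting of $(\Sym^3W)^\vee\to\bS_\Lambda$. The equations of $\Sigma_\Lambda$ then give a map $(\Cok\kappa)^\vee\to\Sym^2\bS_\Lambda^\vee$, which is an isomorphism onto $I$ over $S^\circ$. So it maps into $I$ everywhere. Its determinant is invertible outside codimension $2$, hence invertible. Thus $\Sigma_\Lambda=\Sigma'$.
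\end{proof}

\begin{cor}\label{cor-cone}
Let $X$ be a framed sextic scheme over an algebraically closed field. Then $e(X)+1$ is the rank of $\lambda$. In particular, $X$ is not a cone if and only if $\lambda$ is injective. It is maximal if and only if $\lambda$ is an isomorphism onto a maximal linear subspace of $\Sigma_\Lambda$.
\end{cor}

\begin{proof}
The map $\lambda$ factors through $U'^\vee=U^\vee/\Ker\lambda$. By Theorem~\ref{thm-spinor}, we have $A=A'\otimes_{\Sym U'}\Sym U$, a polynomial ring over $A'$ in $\dim\Ker\lambda$ variables. Conversely, if $A=A'[t_1,\dots,t_v]$, then $A'\to A$ is a linear pull-back, and Lemma~\ref{lem-frame} gives $\dim\Ker\lambda\ge v$. By the same lemma, linear extensions of $X$ correspond to extensions of $\lambda$, which gives the last assertion.
\end{proof}

\section{Extensions to maximal families}

\subsection{Proof of Theorem~\ref{C}}
Suppose first that $X$ has a frame $U$. By Lemma~\ref{lem-frame} and Theorem~\ref{thm-spinor}, presenting $X$ as a linear pull-back of a family $X'$ is equivalent to factoring $\lambda$ as
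\[U^\vee\longrightarrow U'^\vee\xrightarrow{\ \lambda'\ }\bS_\Lambda,\]
with $\lambda'$ mapping into $\Sigma_\Lambda$. By Corollary~\ref{cor-cone}, $X'$ is an $m$-model exactly when $\lambda'$ embeds $U'^\vee$ as a subbundle belonging to $F_Y$ (for $m=3$) or $F_Z$ (for $m=4$). Here $F_Y$ and $F_Z$ are formed for $\Sigma_\Lambda$.

Such a factorization has no non-trivial automorphisms. So the functor of $m$-models is represented by the closed subscheme of $F_Y$ or $F_Z$ on which the tautological subbundle contains the image of $\lambda$. Its fibers are given by Lemma~\ref{lem-lin}~(3).

In general, frames exist \'etale locally. The functor is an \'etale sheaf, because models descend and have no non-trivial automorphisms. The line bundle $\det\cA'_1$ of the universal model does not depend on the frame. It is relatively ample, being $\det U'\otimes\det W$. Hence the local schemes descend to a proper $S$-scheme. \qed

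\subsection{Proof of Theorem~\ref{A}}
(1) By Corollary~\ref{cor-cone}, $\lambda$ locally identifies $U^\vee$ with a subbundle $P$ of rank $3$. Lemma~\ref{lem-lin}~(2) then gives $M_3=M_4=S$. Let $Y$ and $Z$ be the two models. They are linear extensions because $P$ is a subbundle of $P_Y$ and of $P_Z$, and
\begin{equation}\label{eq-N}
N_Y=(P_Y/P)^\vee,\qquad N_Z=(P_Z/P)^\vee.
\end{equation}

(2) The smooth sextic surface is both
\begin{equation}\label{eq-toric}
\{x_0y_0z_0=x_1y_1z_1\}\subset(\P^1)^3\quad\text{and}\quad\{x_0y_0=x_1y_1=x_2y_2\}\subset(\P^2)^2.
\end{equation}
The two Segre varieties are sextic schemes and are not cones. So $(\P^2)^2$ is maximal. If $(\P^1)^3$ were not maximal, then uniqueness of the $4$-model would make it a hyperplane section of $(\P^2)^2$. But a smooth hyperplane section of $(\P^2)^2$ is the flag variety, which has Picard number $2$. Hence the two Segre varieties are the models of the smooth surface. Any smooth fiber of $Y$ or $Z$ has a smooth surface section by Bertini's theorem, so it is one of them.

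(3) By \eqref{eq-omega}, $\omega_{Y/S}(2)$ and $\omega_{Z/S}(3)$ come from $S$. Restricting to $X$ and using adjunction identifies them with $N_Y$ and $\det N_Z$.

(4) A linear extension $X'$ corresponds locally to a map $\lambda'$ extending $\lambda$. It is a linear pull-back of $Y$, compatibly with $X$, if and only if $\lambda'$ maps into $P_Y$, and the pull-back map is then unique. This condition defines a closed subscheme of $S$, and so does the analogous condition for $Z$. A linear subspace of the union of a line and a plane lies in one of the two. So these two subschemes cover $S$, and one of them is $S$. \qed

\subsection{Proof of Corollary~\ref{D}}
The proper morphism $M_m\to S$ is an isomorphism over the generic point. So it has a unique section, which gives an $m$-model $\cA''\to\cA$.

Let $N$ and $E$ be the kernel and the image of $\cA''_1\to\cA_1$. The sheaf $\cA_1/E$ is torsion on a Dedekind scheme, so $\Ext^2(\cA_1/E,N)=0$. Hence the extension $\cA''_1$ of $E$ by $N$ is the restriction of an extension $E'$ of $\cA_1$ by $N$. Set
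\[\cA'=\cA''\otimes_{\Sym\cA''_1}\Sym E'.\]
Locally, this is the base change of $\cA''$ along the map between the preimages in $\cA''_1$ and in $E'$ of a frame of $\cA$. So $\cA'$ is a sextic family, and $\cA'/N\cA'=\cA$. The maps $\cA''_1\to E'$ and $\cA''_1\to\cA_1$ have the same cokernel. By Corollary~\ref{cor-cone}, the dimension of its fiber at $s$ equals both $m-e(X'_s)$ and $2-e(X_s)$. \qed

\subsection{Proof of Theorem~\ref{B}}
A double covering with $\cO_B/\cO_S=N_Y$ is given by a map $\delta\colon N_Y^{2}\to\cO_S$. A triple covering with $\cO_T/\cO_S=N_Z$ is given by a binary cubic form $\tau\colon\Sym^3N_Z\to\det N_Z$. Where $\tau$ has distinct roots, $T$ is the scheme of these roots \cite{Mir}. We construct $\delta$ and $\tau$ on the stack $\fM$ of all complex families as in Theorem~\ref{A}.

\smallskip\noindent\textbf{Step 1.} Fix $\Lambda$ over $\C$. The tautological family over $F_3$ gives a morphism $F_3\to\fM$. It is smooth and surjective: its fiber parametrizes a frame together with an identification, up to scaling, of the reduction with $\Lambda$. So $\fM$ is smooth and irreducible.

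Let $\fM_Y$ and $\fM_Z$ be the open substacks on which $Y$ and $Z$, respectively, have smooth fibers. By Theorem~\ref{A},
\[\fM_Y=[\P^7/\Aut((\P^1)^3)],\qquad\fM_Z=[G^\circ/\Aut((\P^2)^2)],\]
where $\P^7$ is the space of hyperplanes and $G^\circ\subset\Gr(2,9)$ is the set of pencils without a fixed component.

The complement of $\fM_Y\cup\fM_Z$ has codimension at least $2$. Otherwise some divisor in $F_3$ would be a union of fibers of both $F_3\to F_Y$ and $F_3\to F_Z$. This is impossible, since $F_3$ is homogeneous and the stabilizers of $P_Y$ and $P_Z$ are distinct maximal parabolic subgroups, which generate $\Spin_{10}$.

\smallskip\noindent\textbf{Step 2.} We define $\delta$ on $\fM_Y$ and $\tau$ on $\fM_Z$ by the classical invariants which Kuznetsov uses for these two families \cite[\S6]{Kuz}. Let $N_0$ be the tautological bundle of linear equations. By adjunction, the anticanonical polarization is the Segre polarization twisted by $\det N_0$.

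On $\P^7$ we thus have $N_Y=N_0^2\otimes\mathrm{sgn}$, equivariantly for $\SL_2^3\rtimes\mathfrak S_3$. The sign comes from the action on the canonical bundle of $(\P^1)^3$. Cayley's hyperdeterminant is an invariant quartic, and it gives $\delta$. Consider the first surface in \eqref{eq-toric}. A transposition of factors acts on $N_Y$ by $-1$. The substitution $(x_0,x_1)\mapsto\sqrt{-1}\,(x_1,x_0)$ on all three factors acts on $N_0$ by $\pm\sqrt{-1}$, and so on $N_Y$ by $-1$. These automorphisms generate the component group of the automorphism group of the surface, and each exchanges the two contractions to $\P^2$. So $\delta$ defines the stated covering for smooth families.

On $G^\circ$ we have $N_Z=N_0\otimes\det N_0$. No sign appears, because the two factors have even dimension. So $\tau$ amounts to a map $\Sym^3N_0\to\cO$, and we take the determinant of $3\times3$ matrices. For the second surface in \eqref{eq-toric}, its roots are the forms $x_iy_i-x_jy_j$. They correspond to the conic bundles $(x_i:x_j)=(y_j:y_i)$.

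\smallskip\noindent\textbf{Step 3.} We show that $\delta$ is regular on $\fM_Z$ and that $\tau$ is regular on $\fM_Y$. By \eqref{eq-omega} and \eqref{eq-N}, for the anticanonical polarization on $F_3$ we have
\[N_Y=(P_Y/P)^\vee\otimes\det P,\qquad N_Z=(P_Z/P)^\vee\otimes\det P.\]
Fix a $2$-dimensional subspace $P_2\subset\Sigma$. By Lemma~\ref{lem-lin}~(1), a subspace $P\supset P_2$ is given by a tensor $a\otimes b\in\C^2\otimes\C^3$. We have $P_Y/P=(\C^2/a)\otimes b$ and $P_Z/P=a\otimes(\C^3/b)$.

If $a$ is fixed and $b$ moves in a projective line, then $Z$ is constant and $N_Y\simeq\cO(1)\otimes\cO(-1)$ is trivial. The complement of $G^\circ$ in $\Gr(2,9)$ has codimension at least $2$, so $\Pic G^\circ=\Z$. Hence $N_Y$ is trivial on $G^\circ$, and so is its $\PGL_3^2$-linearization. Thus $\delta$ is an invariant rational function on $G^\circ$. It is constant, because there is a dense orbit.

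If $b$ is fixed and $a$ moves, then $Y$ is constant and $N_Z\simeq\cO(1)^{\oplus2}\otimes\cO(-1)$ is trivial. Every line in $\P^7$ through a smooth hyperplane section arises in this way, since the base locus of that pencil is a curve. A vector bundle on projective space which is trivial on all lines through one point is trivial \cite[Chapter~I, Theorem~3.2.1]{OSS}. So $N_Z$ is trivial on $\P^7$. Its linearization is trivial, because $\PGL_2^3$ has no non-trivial representation of dimension $2$. Again there is a dense orbit, so $\tau$ is constant.

By Step~1, $\delta$ and $\tau$ extend to all of $\fM$. \qed

\section{Extensions to Mori fiber spaces}

In this section the ground field is $\C$.

\subsection{Extending the anticanonical algebra}
Let $f\colon X\to S$ be a Mori fiber space as in Theorem~\ref{E}~(1), and let $\eta=\Spec K$ be the generic point of $S$. Set $\cA=\bigoplus_{d\ge0}f_*\cO_X(-dK_X)$. An \emph{extension of rank $r$} of $\cA$ is a graded $\cO_S$-algebra $\cB$ of finite type, with a locally free subsheaf $N\subset\cB_1$ of rank $r$, such that local bases of $N$ are regular sequences and $\cB/N\cB=\cA$. We produce extensions by letting the generic one degenerate to a cone along a divisor.

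\begin{lem}\label{lem-spread}
Every extension $\cB_\eta$ of $\cA_\eta$ is the generic fiber of an extension of $\cA$.
\end{lem}

\begin{proof}
Let $t=(t_1,\dots,t_r)$ be a basis of $N_\eta$. Suppose first that $S=\Spec O$. Choose a homogeneous presentation $\cA=O[x]/(f_k)$ and finitely many generators of the syzygies of the $f_k$. Lift the generators $x$ to homogeneous elements $\tilde x$ of $\cB_\eta$. Since $t$ is a regular sequence, the $f_k$ lift to equations $F_k\in K[x,t]$ of $\cB_\eta$, and the syzygies lift as well.

For a suitable non-zero $h\in O$, the substitution $t=ht'$ puts all coefficients of these lifts in $O$. Set $\cB=O[x,t']/(F_k)$. Then $\cB/(t')=\cA$. The first Koszul homology of $t'$ on $\cB$ vanishes because the syzygies lift, so $t'$ is a regular sequence. The associated graded ring is $\cA[t']$, so $\cB$ is torsion-free over $O$. Thus $\cB$ is the subalgebra $O[\tilde x,t/h]$ of $\cB_\eta$. The same holds for every non-zero multiple of $h$.

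In general, take a finite affine covering of $S$, with lifts $\tilde x^{(i)}$ on the $i$-th open set. Since $S$ is quasi-projective, there is an effective Cartier divisor $D$ whose ideal lies in any prescribed non-zero coherent ideal. On an overlap, each $\tilde x^{(i)}$ is a polynomial in the $\tilde x^{(j)}$ with regular coefficients, plus an element of $(t)K[\tilde x^{(j)},t]$. So for $D$ large enough, the algebras generated by $\tilde x^{(i)}$ and $N=\bigoplus_k\cO_S(D)t_k$ are extensions and agree on the overlaps.
\end{proof}

\subsection{Singularities and divisors of an extension}
We use the following special case of inversion of adjunction \cite[Corollary~1.4.5]{BCHM}.

\begin{lem}\label{lem-inv}
Let $V$ be a normal variety and $D\subset V$ a prime divisor with canonical singularities. Suppose that $K_V$ and $D$ are $\mathbb Q$-Cartier and that $D$ is Cartier in codimension $2$. Then every exceptional divisor over $V$ whose center meets $D$ has non-negative discrepancy with respect to $(V,D)$.
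\end{lem}

In particular, near $D$ the pair is plt and $V$ is canonical. Exceptional divisors with center inside $D$ have positive discrepancy with respect to $V$. Below, a \emph{crepant divisor} means an exceptional divisor of discrepancy $0$.

\begin{prop}\label{prop-mfs}
Let $\cB$ be an extension of $\cA$ of rank $r\ge1$, and set $V=\Proj\cB$. Suppose that $V_\eta$ is smooth. Then $V\to S$ is a Mori fiber space. The divisor $H$ corresponding to $\cO_V(1)$ satisfies $\cO_V(K_V+(r+1)H)\simeq\det N$.
\end{prop}

\begin{proof}
We work locally on $S$, with a basis $t_1,\dots,t_r$ of $N$. Let $C_i$ and $V_i$ be the spectrum and the Proj of $\cB/(t_{i+1},\dots,t_r)$. Then $V_0=X$, $V_r=V$, and $C_{i-1}$ is a principal divisor in $C_i$. Every non-empty closed $\Gm$-invariant subset of $C_i$ meets the vertex $S$, and hence meets $C_{i-1}$.

\smallskip\noindent\textbf{Step 1.} We prove the following by induction on $i$: the variety $C_i$ is canonical, Gorenstein and smooth in codimension $2$, and every crepant divisor over it dominates $S$.

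For $i=0$, consider $\widetilde X=\Spec_X\bigoplus_{d\ge0}\cO_X(-dK_X)$. The proper morphism $\widetilde X\to C_0$ contracts the zero section to $S$ and is an isomorphism elsewhere. Over the smooth locus of $X$, the variety $\widetilde X$ is the total space of the canonical bundle, which carries a volume form of weight $1$. So $K_{\widetilde X}\sim0$ and $K_{C_0}\sim0$.

Away from the zero section, $\widetilde X$ is \'etale locally the product of $\Gm$ and an index one cover of $X$, so it is terminal there. Along the zero section we apply Lemma~\ref{lem-inv}. Thus $\widetilde X$ is terminal, and $C_0$ is canonical, with the zero section as its only crepant divisor. It is Gorenstein, since canonical singularities are Cohen--Macaulay. It is smooth in codimension $2$, since $X$ is and the vertex has codimension $3$.

Let $i>0$. Near $C_{i-1}$, the scheme $C_i$ is normal and Gorenstein, and it is canonical by Lemma~\ref{lem-inv}. By $\Gm$-invariance these properties hold everywhere. Each component of $\Sing C_i$ meets $C_{i-1}$, and does so inside $\Sing C_{i-1}$. So it has codimension at least $3$.

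Take a crepant terminal model $\pi\colon C'\to C_i$ \cite{BCHM}. Its exceptional divisors are exactly the crepant divisors. They are finite in number, so their centers are $\Gm$-invariant. By Lemma~\ref{lem-inv}, no such center lies in $C_{i-1}$. Hence $D'=\pi^*C_{i-1}$ is the strict transform. The pair $(C',D')$ is plt, so $D'$ is normal, and $D'\to C_{i-1}$ is crepant.

If $E$ is $\pi$-exceptional, then $E\cap D'$ is a non-empty divisor in $D'$ whose image has codimension at least $2$ in $C_{i-1}$. Its components are crepant over $C_{i-1}$, so they dominate $S$. Therefore $E$ dominates $S$, which completes the induction.

The generic fiber of $C_r\to S$ is the cone over a smooth variety with $-K=(r+1)H$. It is terminal, because $r\ge1$. So $C_r$ has no crepant divisors, and it is terminal.

\smallskip\noindent\textbf{Step 2.} We show that $V$ is terminal. The action of $\Gm$ is free over $V_i\setminus\Sing X$. So the $\mathbb Q$-Cartier divisor $V_{i-1}\subset V_i$ is Cartier outside $\Sing X$. By adjunction, $\omega_{C_i}$ has a generator of weight $i+1$. Hence $K_{V_i}\sim-(i+1)V_{i-1}$ locally over $S$. It follows that $K_V+(r+1)H$ comes from a line bundle on $S$, which is $\det N$ by adjunction along $X$.

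We have $C_i\setminus C_{i-1}\simeq(V_i\setminus V_{i-1})\times\Gm$. So $V_i\setminus V_{i-1}$ is canonical, and it is terminal for $i=r$. By Lemma~\ref{lem-inv} and induction, all $V_i$ are canonical and $V_r$ is terminal.

\smallskip\noindent\textbf{Step 3.} Let $L$ be a Weil divisor on $V$. It is Cartier along the smooth locus of $X$. Since $f$ is a Mori fiber space, there are integers $a>0$ and $b$ such that the restriction of $aL+bH$ to $X$ is trivial locally over $S$. We show that $aL+bH$ is itself trivial locally over $S$. This implies that $V$ is $\mathbb Q$-factorial with $\rho(V/S)=1$.

We use the local Lefschetz argument of \cite{SGA2}. By induction it suffices to prove the following: a graded reflexive module $M$ of rank $1$ on $C_i$ is free if its restriction to the smooth locus $\Omega_0$ of $C_{i-1}$ has a homogeneous generator.

Set $\Omega=C_i\setminus(\Sing C_i\cup\Sing C_{i-1})$, so that $\Omega\cap C_{i-1}=\Omega_0$. Both $C_i$ and $C_{i-1}$ are Cohen--Macaulay, and the complements of $\Omega$ and $\Omega_0$ have codimension at least $3$. Hence $H^1(\Omega_0,\cO)=0$, and $H^1(\Omega,M)$ is finitely generated by the finiteness theorem \cite[Expos\'e~VIII]{SGA2}. The vanishing shows that $t_i$ acts surjectively on the graded module $H^1(\Omega,M)$, so this module is zero.

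The generator on $\Omega_0$ therefore lifts to a homogeneous element of $M$. The divisor of this element is $\Gm$-invariant and meets $C_{i-1}$ only inside $\Sing C_{i-1}$. By dimension it is empty, so $M$ is free.
\end{proof}

\subsection{Proof of Theorem~\ref{E}}
(1) Apply Theorem~\ref{A} to $X_\eta$, then Lemma~\ref{lem-spread} and Proposition~\ref{prop-mfs}.

(2) The base $S$ is Gorenstein by flatness. So the polarizations $\omega_X^{-1}$ and $\omega_{X/S}^{-1}$ differ by a line bundle on $S$, and Proposition~\ref{prop-mfs} applies to $Y$ and $Z$.

(3) By \cite{HW,Reid}, $f$ is a sextic family. The base is smooth and the fibers are local complete intersections. A cone is not a local complete intersection, since at a vertex it needs nine equations in codimension $4$. So Theorem~\ref{A} applies.

We use two results of Fukuoka \cite[\S1.3 and \S6]{Fuk}.
\begin{enumerate}
\item[(a)] Every integral Gorenstein sextic del Pezzo surface which is not a cone is a fiber of an extremal contraction $X'\to C$ from a smooth projective threefold to a curve.
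\item[(b)] Such an $X'$ has smooth extensions $Y'$ and $Z'$ with general fibers $(\P^1)^3$ and $(\P^2)^2$. Their fibers are del Pezzo varieties of degree $6$. A singular fiber of $Y'$ is singular exactly along a line, and a singular fiber of $Z'$ exactly along a plane.
\end{enumerate}
The fibers of $Y'$ and $Z'$ are local complete intersections, so they are not cones. They are maximal by Lemma~\ref{lem-lin}~(2), since the general ones are. By (a) and uniqueness, every fiber of our $Y$ or $Z$ is a fiber of some $Y'$ or $Z'$.

Let $V$ be $Y$ or $Z$, and let $r$ be the codimension of $X$ in $V$. The total space $V$ is smooth at the smooth points of its fibers. Let $V_s$ be a singular fiber, with singular locus $\Pi\simeq\P^r$. By (b), $V_s$ has hypersurface singularities. So $\mathcal T=\mathcal Ext^1(\Omega^1_{V_s},\cO_{V_s})|_\Pi$ is a line bundle.

Near $p\in\Pi$, the variety $V$ is given by one equation $F(x,s)=0$. The Kodaira--Spencer map $T_sS\otimes\cO_\Pi\to\mathcal T$ is given there by the derivatives $\partial F/\partial s$. Thus $V$ is singular at $p$ if and only if this map vanishes at $p$. Applying this to the smooth variety $Y'$ or $Z'$ shows that $\mathcal T$ is trivial. So the map is constant on $\Pi$, and $V$ is either smooth along all of $\Pi$ or singular along all of $\Pi$.

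Now $\Pi$ meets the linear section $X_s$, which has codimension $r$. The variety $V$ is smooth along $X$, because $X$ is smooth and is locally cut out by a regular sequence. Hence $V$ is smooth. \qed

\section{Proof of Theorem~\ref{F}}

\begin{ex}[A cone in a family over a surface]
Take a framed smooth sextic surface, with subspace $P\subset\Sigma$, and choose $P_2\subset P$ of dimension $2$. Identify $\Sigma_{P_2}$ with the tensors of rank $\le1$ in $\C^2\otimes\C^3$, and let $a\otimes b$ span $P/P_2$. Choose $a'$ independent of $a$ and $b'$ independent of $b$. Lift $\C^2\otimes\C^3$ linearly to $\bS$. Over $\bA^2$, with coordinates $s,t$, extend the inclusion of $P_2$ to $\lambda\colon(P_2\otimes\cO)\oplus\cO\to\bS$ by
\[1\longmapsto(sa+ta')\otimes(sb+tb').\]
Theorem~\ref{thm-spinor} gives a sextic family of surfaces. Its fiber over $(1,0)$ is smooth. Only the fiber $X_0$ over the origin is a cone, and $e(X_0)=1$.

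Suppose that $X$ is a linear pull-back of $X'$. Let $w$ be the class modulo $P_2$ of a local section of the image of $\lambda'$ near the origin. By Lemma~\ref{lem-lin}~(1) and the irreducibility of the base, one of the conditions
\[w(s,t)\in(sa+ta')\otimes\C^3,\qquad w(s,t)\in\C^2\otimes(sb+tb')\]
holds for all $(s,t)\ne(0,0)$. Approaching the origin along the two axes gives $w(0,0)=0$. So the image of $\lambda'$ at the origin is $P_2$, and $e(X'_0)=1$. This proves Theorem~\ref{F}~(1).
\end{ex}

\begin{ex}[A smooth family with singular $Z$]
Let $Y'\to C$ be one of Fukuoka's smooth projective fourfolds. It has $\rho(Y')=2$ and integral fibers. Let $S\to C$ be the $\P^7$-bundle of hyperplanes, and let $X\subset Y'\times_CS$ be the universal hyperplane section. It is a $\P^6$-bundle over $Y'$, so it is smooth with $\rho(X)=3$. Hence $X\to S$ is an extremal contraction. It is a sextic family of surfaces, and no fiber is a cone because $X$ is smooth. One of its fibers is
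\[X_0=\{x_0(y_0z_1-y_1z_0)=0\}\subset(\P^1)^3.\]

We compute the $4$-model of $X_0$. Let $Z_0\subset\P^8$ be defined by the five $2\times2$ minors of
\[\begin{pmatrix}a_0&a_1&b_0&b_1\\a_1&a_2&b_2&b_3\end{pmatrix}\]
which involve some $a_i$, together with
\[b_0b_3-b_1b_2-uv,\qquad ua_0,\qquad ua_1,\qquad ua_2.\]
Substitute $v=0$ and $u=b_1-b_2$, and replace the rows of the matrix by $y_i(x_0z_0,x_0z_1,x_1z_0,x_1z_1)$ for $i=0,1$. The nine quadrics then vanish on $X_0\subset\P^6$. They remain linearly independent on $\P^6$, because modulo $u$ the first six are the equations of a quartic scroll. The ideal of $X_0$, like that of $(\P^1)^3$, is generated by nine quadrics. So $X_0=Z_0\cap\{v=0,\ u=b_1-b_2\}$, also on the level of graded rings.

It follows that the coordinate ring of $Z_0$ is generated by six elements as a module over a polynomial ring in five linear forms. On the other hand, $Z_0$ contains a fourfold of degree $4$ in $\{u=0\}$ and a quadric fourfold in $\{a_0=a_1=a_2=0\}$. So the module has rank $6$ and is free. Thus $Z_0$ is a sextic fourfold extending $X_0$. It is not a cone, since its ideal contains the non-degenerate quadric $a_0a_2-a_1^2+b_0b_3-b_1b_2-uv$. By Theorem~\ref{A}, $Z_0$ is a fiber of $Z\to S$.

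At the coordinate point of $v$ we can eliminate $u$. The local ideal then has codimension $3$, lies in the square of the maximal ideal, and contains five independent quadrics. So $Z_0$ is not a local complete intersection.

By Theorem~\ref{A}~(4), a linear extension of $X$ with general fiber $(\P^2)^2$ is a linear pull-back of $Z$. Its fiber containing $X_0$ is therefore either $Z_0$ or a cone. Neither is a local complete intersection, so the total space is singular. This proves Theorem~\ref{F}~(2).
\end{ex}

\end{document}
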